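\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\w}{\mathsf w}
\newcommand{\sPi}{{}^\sigma\Pi}

\title{A short proof of the duality relation for the Betti--Whittaker periods of $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

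\begin{document}

\begin{abstract}
We give a short proof of Chen's relation between the Betti--Whittaker periods of a regular algebraic cuspidal automorphic representation of $\GL_n$ over $\Q$ and those of its contragredient, with no regularity condition. Like Jin--Liu--Sun and Castellano--Chen--Darshan--Raghuram, we use the outer automorphism of $\GL_n$. We replace the archimedean part of their arguments by the fact that an involution of a line is $\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

Deligne's periods of a motive $M$ and of its dual differ only by the determinant period: one has $c^\pm(M^\vee)=\delta(M)^{-1}c^\mp(M)$ by \cite[\S\,5.1]{Deligne}. This note concerns the counterpart of that fact for a regular algebraic cuspidal automorphic representation $\Pi$ of $\GL_n(\A)$, where $\A$ is the adele ring of $\Q$. The periods in question are the Betti--Whittaker periods $p(\Pi,\varepsilon)$ of Mahnkopf \cite{Mahnkopf} and Raghuram--Shahidi \cite{RS}. Chen \cite[Theorem 1.1]{Chen} showed that $p(\Pi,\varepsilon)/p(\Pi^\vee,\varepsilon)$ transforms under $\Aut(\C)$ like a power of a Gauss sum, provided that $\Pi_\infty$ is sufficiently regular. His proof is an induction on $n$ through critical $L$-values for $\GL_n\times\GL_{n-1}$. It draws on local $\varepsilon$-factors, Eisenstein cohomology and Arthur's classification.

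Jin, Liu and Sun \cite{JLS} and, independently, Castellano, Chen, Darshan and Raghuram \cite{CCDR} removed both the $L$-values and the regularity conditions, over any number field. They transport the whole construction from $\Pi$ to $\Pi^\vee$ by the outer automorphism $\theta$ of $\GL_n$. This leaves an archimedean problem. The periods depend on generators $[\Pi_\infty]^\varepsilon$ and $[\Pi_\infty^\vee]^\varepsilon$ of two lines in relative Lie algebra cohomology, and $\theta$ sends the first generator to an unknown complex multiple of the second. In \cite{CCDR} this problem is the subject of a separate archimedean period relation, Theorem 6.1. In \cite[\S\,1.4]{JLS} the generators are constructed by Zuckerman--Jantzen translation, and the multiple is found to be $(-1)^{m(m+1)/2}$ for each real place, where $m=\lfloor\frac{n-1}{2}\rfloor$.

Our point is that Chen's theorem requires neither a construction of generators nor the value of this multiple. There is a second map between the same two lines, namely twisting by a power of the determinant, and Chen's generators correspond under it by definition. Since $\theta$ inverts the determinant, the two maps differ by an involution. So the multiple is $\pm1$, and a sign does not affect Galois equivariance.

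\subsection{Main results}

We prove the following statement, in which the periods are normalized exactly as in \cite{Chen}. The definitions are recalled in \S\,\ref{S:BW}.

\begin{thm}[Theorem \ref{T:main}]\label{T:intro}
Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A)$ with central character $\omega_\Pi$, and let $\varepsilon$ be a signature admissible for $\Pi_\infty$. For every $\sigma\in\Aut(\C)$,
\begin{equation}\label{E:main}
\sigma\left(\frac{p(\Pi,\varepsilon)}{G(\omega_\Pi)^{n-1}\,p(\Pi^\vee,\varepsilon)}\right)
=\frac{p(\sPi,\varepsilon)}{G(\omega_{\sPi})^{n-1}\,p(\sPi^\vee,\varepsilon)}.
\end{equation}
\end{thm}

\begin{rmk}
Beyond the facts needed to define the periods, the proof uses only highest weight theory and the classical fact that $\theta$ takes $\Pi$ to $\Pi^\vee$. The whole archimedean argument is the proof of Proposition \ref{P:sign}.
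\end{rmk}

\begin{rmk}
The strategy of proving \eqref{E:main} by means of $\theta$ belongs to \cite{JLS} and \cite{CCDR}, and we claim no novelty for the formal properties of $\theta$ in \S\S\,\ref{SS:theta}--\ref{SS:Galois}. The duality involution on cuspidal cohomology also appears, for $\GL_3$, in \cite{Ricoul}. That a Whittaker-normalized isomorphism $\pi\cong\pi\circ\theta$ has order two is familiar from twisted endoscopy \cite[\S\,2.2]{Arthur}. What we add is the use of the determinant twist to make this last observation apply to every $\Pi_\infty$, directly in Chen's normalization. Our account of \cite{JLS} and \cite{CCDR} follows the outlines in their introductions. Both papers prove more than Theorem \ref{T:intro}. In particular they allow complex places, where the contragredient need not be a twist.
\end{rmk}

Section \ref{S:BW} contains the definitions. In \S\,\ref{S:duality} we let $\theta$ act on cochains and compare it with the Galois action and with twisting. In \S\,\ref{S:proof} we deduce the theorem and its consequence for periods of opposite signatures.

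\subsection{Notations}

We write $\A=\R\times\A_f$ and $g=(g_\infty,g_f)$ for $g\in\GL_n(\A)$. Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi\sqrt{-1}x}$. On the upper triangular unipotent subgroup $N\subset\GL_n$, put $\psi_N(x)=\psi(x_{12}+\cdots+x_{n-1,n})$. Whittaker models, denoted by $\W(\cdot)$, are taken with respect to $\psi_N$. At the real place they consist of ${\rm O}_n(\R)$-finite functions of moderate growth.

For $\sigma\in\Aut(\C)$, define $u_\sigma\in\widehat\Z^\times$ by $\sigma(\psi(x))=\psi(u_\sigma x)$ for $x\in\A_f$. The Gauss sum of an algebraic Hecke character $\chi$ is $G(\chi)=\prod_p\varepsilon(0,\chi_p,\psi_p)$. The factor at $p$ is $1$ if $\chi_p$ is unramified. If $\chi_p$ has conductor $p^c>1$, it is the finite sum of $\chi_p(x)^{-1}\psi_p(x)$ over $x\in p^{-c}\Z_p^\times$ modulo $\Z_p$. Substituting $x\mapsto u_\sigma^{-1}x$ gives
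\begin{equation}\label{E:Gauss}
\sigma(G(\chi))=\sigma(\chi(u_\sigma))\,G({}^\sigma\chi),
\end{equation}
where ${}^\sigma\chi$ is the algebraic Hecke character with finite part $\sigma\circ\chi_f$.

\section{Betti--Whittaker periods for $\GL_n$}\label{S:BW}

\subsection{Cohomological representations}\label{SS:coh}

Let $\mathfrak g$ and $\mathfrak k$ be the Lie algebras of $\GL_n(\R)$ and of $K^\circ=\R_+{\rm SO}_n(\R)$. For a dominant weight $\mu\in\Z^n$, let $(\rho_\mu,M_\mu)$ be the irreducible algebraic representation of $\GL_n$ over $\Q$ of highest weight $\mu$. For $j\in\Z$ we realize $\rho_{\mu+j}=\det^j\cdot\rho_\mu$ on the same space $M_\mu$.

Let $V$ be a space of smooth functions on $\GL_n(\R)$ or $\GL_n(\A)$ that is stable under the right actions of $\mathfrak g$ and $\R_+{\rm O}_n(\R)$. We write $H^\bullet(V,\mu)$ for the cohomology of the relative Lie algebra complex
\[
C^\bullet(V,\mu)={\rm Hom}_{K^\circ}\bigl(\wedge^\bullet(\mathfrak g/\mathfrak k),\,V\otimes M_{\mu,\C}\bigr).
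\]
We view a cochain as an $M_{\mu,\C}$-valued function $F(g;X)$ of a group element $g$ and of $X\in\wedge^\bullet(\mathfrak g/\mathfrak k)$. The group ${\rm O}_n(\R)/{\rm SO}_n(\R)$ acts by $(kF)(g;X)=\rho_\mu(k)F(gk;{\rm Ad}(k)^{-1}X)$. The eigenvalues $\varepsilon=\pm1$ of its non-trivial element are called signatures, and the eigenspaces are denoted by $[\varepsilon]$.

Let $\pi$ be the archimedean component of a regular algebraic cuspidal automorphic representation of $\GL_n(\A)$, and put $b=\lfloor n^2/4\rfloor$. The following facts underlie the definition of the periods; see \cite[Lemmes 3.14 and 4.9]{Clozel} and \cite[\S\,3.1]{Mahnkopf}.
\begin{itemize}
\item[(a)] There is a unique $\mu$, the weight of $\pi$, such that $H^\bullet(\W(\pi),\mu)\neq0$. The integer $\w=-\mu_i-\mu_{n+1-i}$ is independent of $i$. In particular, $\w$ is even if $n$ is odd.
\item[(b)] $\pi\otimes|\det|^{-\w/2}$ is parabolically induced from $\lfloor n/2\rfloor$ discrete series representations of $\GL_2(\R)/\R_+$, together with one of the characters $1,\sgn$ if $n$ is odd.
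\item[(c)] $H^b(\W(\pi),\mu)[\varepsilon]$ is a line for both signatures if $n$ is even, and for exactly one signature $\varepsilon(\pi)$ if $n$ is odd. These signatures are called admissible for $\pi$.
\end{itemize}
Each discrete series in (b) is self-dual and isomorphic to its twist by $\sgn$. Hence, for either parity of $n$,
\begin{equation}\label{E:dual}
\pi^\vee\cong\pi\otimes{\det}^{-\w},
\end{equation}
and $\pi^\vee$ has weight $\mu^\vee=\mu+\w=(-\mu_n,\dots,-\mu_1)$.

For a character $\chi(x)=\sgn(x)^ax^j$ of $\R^\times$ with $a,j\in\Z$, put $\varepsilon(\chi)=(-1)^a$. The formula
\[
(A_\chi F)(g;X)=\chi(\det g)\,F(g;X)
\]
defines an isomorphism of complexes $C^\bullet(\W(\pi),\mu)\to C^\bullet(\W(\pi\otimes\chi),\mu-j)$ which multiplies signatures by $\varepsilon(\chi)$. As in \cite[\S\,2.1]{Chen}, we choose generators $[\pi]^\varepsilon$ of the lines in (c), subject only to
\begin{equation}\label{E:normalization}
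A_\chi[\pi]^\varepsilon=[\pi\otimes\chi]^{\varepsilon\cdot\varepsilon(\chi)}.
\end{equation}
This is possible because $A_\chi A_{\chi'}=A_{\chi\chi'}$ and the characters $\chi$ act freely on the pairs $(\pi,\varepsilon)$.

\subsection{Betti--Whittaker periods}

For a principal congruence subgroup $U\subset\GL_n(\widehat\Z)$ of level at least $3$, consider the manifold $\mathcal S_U=\GL_n(\Q)\backslash\GL_n(\A)/K^\circ U$. It carries a local system $\mathcal M_{\mu,\C}$. The local sections are the locally constant $M_{\mu,\C}$-valued functions $s$ on $\GL_n(\Q)$-stable open subsets of $\GL_n(\A)/K^\circ U$ such that $s(\gamma x)=\rho_\mu(\gamma)s(x)$ for $\gamma\in\GL_n(\Q)$. Put
\[
\mathcal H_\mu=\varinjlim_U H^b(\mathcal S_U,\mathcal M_{\mu,\C}).
\]
Each $\sigma\in\Aut(\C)$ acts on $M_{\mu,\C}=M_\mu\otimes_\Q\C$ through the second factor, and so induces a $\sigma$-linear automorphism $\sigma_*$ of $\mathcal H_\mu$.

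Let $\mathcal C=C^\infty(\GL_n(\Q)\backslash\GL_n(\A))$. To $F\in C^\bullet(\mathcal C,\mu)$ we attach the differential form given on left invariant vector fields by
\begin{equation}\label{E:form}
\eta_F(g;X)=\rho_\mu(g_\infty)F(g;X).
\end{equation}
This identifies $C^\bullet(\mathcal C,\mu)$ with the limit of the de Rham complexes of $\mathcal M_{\mu,\C}$, so that $H^b(\mathcal C,\mu)=\mathcal H_\mu$; see \cite[VII, \S\,2]{BW}.

Let $\Pi\subset\mathcal C$ be a regular algebraic cuspidal automorphic representation, let $\mu$ be the weight of $\Pi_\infty$, and let $\varepsilon$ be admissible. Choose a cocycle $F_\infty$ representing $[\Pi_\infty]^\varepsilon$. The Whittaker integral is an isomorphism $\Pi\to\W(\Pi_\infty)\otimes\W(\Pi_f)$ \cite{Shalika}. So for $W\in\W(\Pi_f)$ there is a unique cocycle $F\in C^b(\Pi,\mu)$ with
\begin{equation}\label{E:Phi}
\int_{N(\Q)\backslash N(\A)}F(xg;X)\,\overline{\psi_N(x)}\,dx=W(g_f)\,F_\infty(g_\infty;X),
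\end{equation}
where $dx$ is the invariant probability measure. Let $\Phi_\Pi^\varepsilon(W)\in\mathcal H_\mu$ be the class of $F$. It depends only on $W$ and the class of $F_\infty$, and it is linear in each. The map $\Phi_\Pi^\varepsilon$ is injective, because cuspidal cohomology injects into $\mathcal H_\mu$ \cite[Corollary 5.5]{Borel}.

By Clozel \cite[Th\'eor\`eme 3.13]{Clozel}, $\sPi=\Pi_\infty\otimes\sPi_f$ is again regular algebraic and cuspidal automorphic. We stress that $\Pi$ and $\sPi$ have the same archimedean component. Conjugation by $\sigma$ commutes with taking contragredients, so the notation $\sPi^\vee$ is unambiguous. There is a $\sigma$-linear isomorphism $t_\sigma:\W(\Pi_f)\to\W(\sPi_f)$, given by
\[
(t_\sigma W)(g)=\sigma\bigl(W(a_\sigma g)\bigr),\qquad a_\sigma=\diag(u_\sigma^{1-n},\dots,u_\sigma^{-1},1).
\]

\begin{definition}
The Betti--Whittaker periods are non-zero complex numbers $p(\sPi,\varepsilon)$, one for each conjugate of $\Pi$, such that for all $\sigma\in\Aut(\C)$
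\begin{equation}\label{E:period}
\sigma_*\circ\Phi_\Pi^\varepsilon=c_\sigma(\Pi,\varepsilon)\cdot\Phi_{\sPi}^\varepsilon\circ t_\sigma,
\qquad\text{where }\ c_\sigma(\Pi,\varepsilon)=\frac{\sigma(p(\Pi,\varepsilon))}{p(\sPi,\varepsilon)}.
\end{equation}
\end{definition}

In other words, the maps $\Phi_\Pi^\varepsilon/p(\Pi,\varepsilon)$ intertwine $t_\sigma$ with $\sigma_*$. Such numbers exist by \cite[\S\,3.4]{Mahnkopf} or \cite[\S\,3]{RS}, and what follows applies to any choice of them.

\section{Cohomology classes under duality}\label{S:duality}

We keep $\Pi$, $\mu$, $\w$ and $\varepsilon$ as above. The key statement of this section is Proposition \ref{P:sign}.

\subsection{The outer automorphism}\label{SS:theta}

Let $J$ be the anti-diagonal matrix with $J_{i,n+1-i}=(-1)^i$, and put
\[
\theta g=J\,{}^tg^{-1}J^{-1},\qquad\text{that is,}\qquad(\theta g)_{ij}=(-1)^{i+j}(g^{-1})_{n+1-j,\,n+1-i}.
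\]
Since $J$ is orthogonal and $J^2=\pm1$, this is an involution of $\GL_n$ over $\Z$. It inverts the determinant, and it preserves $N$, $K^\circ$, each component of ${\rm O}_n(\R)$ and each principal congruence subgroup. For $x\in N$ we have $(\theta x)_{i,i+1}=x_{n-i,n-i+1}$, so $\psi_N\circ\theta=\psi_N$. On the diagonal torus,
\begin{equation}\label{E:torus}
\theta\,\diag(y_1,\dots,y_n)=\diag(y_n^{-1},\dots,y_1^{-1}).
\end{equation}
We also write $\theta$ for the induced involutions of $\mathfrak g$ and $\wedge^\bullet(\mathfrak g/\mathfrak k)$. For a function $\varphi$ on the group we put $\varphi^\theta=\varphi\circ\theta$, and for a space of functions we put $V^\theta=\{\varphi^\theta:\varphi\in V\}$.

\begin{lemma}\label{L:dual}
We have $\Pi^\theta=\Pi^\vee$, $\W(\Pi_\infty)^\theta=\W(\Pi_\infty^\vee)$ and $\W(\Pi_f)^\theta=\W(\Pi_f^\vee)$.
\end{lemma}

\begin{proof}
Since $\theta$ permutes the standard parabolic subgroups, $\Pi^\theta$ is an irreducible space of cusp forms, isomorphic to $\Pi\circ\theta$. By Gelfand and Kazhdan \cite{GK}, $\Pi_p\circ\theta\cong\Pi_p^\vee$ for every prime $p$. Two irreducible spaces of cusp forms that are isomorphic at almost all places coincide \cite{Shalika,JS}, so $\Pi^\theta=\Pi^\vee$. The other two equalities follow from $\psi_N\circ\theta=\psi_N$ and the uniqueness of Whittaker models.
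\end{proof}

\begin{lemma}\label{L:T}
There is a $\Q$-linear map $T:M_\mu\to M_\mu$ such that $T^2=1$ and
\begin{equation}\label{E:T}
T\rho_\mu(\theta g)=\rho_{\mu^\vee}(g)\,T.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:torus}, the irreducible representations $\rho_\mu\circ\theta$ and $\rho_{\mu^\vee}=\det^\w\cdot\rho_\mu$ have the same highest weight. They also have the same highest weight line $M_\mu^N$. Let $T$ be the isomorphism between them that is the identity on this line. Applying \eqref{E:T} to $\theta g$ and then to $g$, we get
\[
T^2\rho_\mu(g)=(\det g)^{-\w}\,T\rho_\mu(\theta g)T=\rho_\mu(g)T^2.
\]
As $T^2$ fixes a highest weight vector, $T^2=1$.
\end{proof}

For any $V$ as in \S\,\ref{SS:coh}, define
\[
\Theta:C^\bullet(V,\mu)\longrightarrow C^\bullet(V^\theta,\mu^\vee),\qquad(\Theta F)(g;X)=T\,F(\theta g;\theta X).
\]
By \eqref{E:T}, the bijection $\varphi\otimes m\mapsto\varphi^\theta\otimes Tm$ turns the action of $\theta y$ into the action of $y$, for $y$ in $\mathfrak g$ or in $\R_+{\rm O}_n(\R)$. Hence $\Theta$ is an isomorphism of complexes. It preserves signatures, because $\theta$ preserves the components of ${\rm O}_n(\R)$. Taking $V=\mathcal C$, we obtain $\Theta:\mathcal H_\mu\to\mathcal H_{\mu^\vee}$.

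\subsection{Galois equivariance}\label{SS:Galois}

On cohomology $\theta$ commutes with the Galois action. On Whittaker functions it does so up to a value of the central character, which is the source of the Gauss sum in \eqref{E:main}.

\begin{lemma}\label{L:Galois}
Let $\sigma\in\Aut(\C)$.
\begin{itemize}
\item[(1)] $\sigma_*\circ\Theta=\Theta\circ\sigma_*$ on $\mathcal H_\mu$.
\item[(2)] $t_\sigma(W^\theta)=\sigma(\omega_\Pi(u_\sigma))^{n-1}\,(t_\sigma W)^\theta$ for $W\in\W(\Pi_f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The involution $\theta$ acts on each $\mathcal S_U$. By \eqref{E:T}, the rule $s\mapsto T\circ s\circ\theta$ defines an isomorphism $\theta^*\mathcal M_{\mu,\C}\to\mathcal M_{\mu^\vee,\C}$. It commutes with $\sigma$ because $T$ is rational, so the induced map $\mathcal H_\mu\to\mathcal H_{\mu^\vee}$ commutes with $\sigma_*$. On de Rham complexes this map is $\eta\mapsto T\theta^*\eta$. It agrees with $\Theta$, since \eqref{E:form} and \eqref{E:T} give
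\[
(T\theta^*\eta_F)(g;X)=T\rho_\mu(\theta g_\infty)F(\theta g;\theta X)=\rho_{\mu^\vee}(g_\infty)(\Theta F)(g;X)=\eta_{\Theta F}(g;X).
\]

(2) By \eqref{E:torus}, $\theta a_\sigma=\diag(1,u_\sigma,\dots,u_\sigma^{n-1})=u_\sigma^{n-1}a_\sigma$. Hence $W^\theta(a_\sigma g)=\omega_\Pi(u_\sigma)^{n-1}W(a_\sigma\cdot\theta g)$. Now apply $\sigma$.
\end{proof}

\subsection{Generators under duality}

We now compare $\Theta$ with twisting.

\begin{prop}\label{P:sign}
There is a sign $\lambda=\pm1$, depending only on $\Pi_\infty$ and $\varepsilon$, such that $\Theta[\Pi_\infty]^\varepsilon=\lambda\,[\Pi_\infty^\vee]^\varepsilon$. Consequently,
\begin{equation}\label{E:transport}
\Theta\,\Phi_\Pi^\varepsilon(W)=\lambda\,\Phi_{\Pi^\vee}^\varepsilon(W^\theta),\qquad W\in\W(\Pi_f).
\end{equation}
\end{prop}

\begin{proof}
Let $A=A_\chi$ for $\chi(x)=x^{-\w}$, and note that $\varepsilon(\chi)=1$. By \eqref{E:dual} and Lemma \ref{L:dual}, both $A$ and $\Theta$ are signature-preserving isomorphisms of complexes
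\[
C^\bullet(\W(\Pi_\infty),\mu)\longrightarrow C^\bullet(\W(\Pi_\infty^\vee),\mu^\vee).
\]
The automorphism $A^{-1}\Theta$ is given by
\[
(A^{-1}\Theta F)(g;X)=(\det g)^{\w}\,T\,F(\theta g;\theta X).
\]
Its square is the identity, because $\det g\cdot\det\theta g=1$, $T^2=1$ and $\theta^2=1$. It therefore acts on the line $H^b(\W(\Pi_\infty),\mu)[\varepsilon]$ by a sign $\lambda$. By \eqref{E:normalization},
\[
\Theta[\Pi_\infty]^\varepsilon=\lambda\,A[\Pi_\infty]^\varepsilon=\lambda\,[\Pi_\infty^\vee]^\varepsilon.
\]

For \eqref{E:transport}, let $F$ be as in \eqref{E:Phi}. Then $\Theta F$ is a cocycle in $C^b(\Pi^\vee,\mu^\vee)$ by Lemma \ref{L:dual}. The substitution $x\mapsto\theta x$ preserves $dx$ and $\psi_N$, so
\[
\int_{N(\Q)\backslash N(\A)}(\Theta F)(xg;X)\,\overline{\psi_N(x)}\,dx=W^\theta(g_f)\,(\Theta F_\infty)(g_\infty;X).
\]
As $\Theta F_\infty$ represents $\lambda[\Pi_\infty^\vee]^\varepsilon$, the class of $\Theta F$ is $\lambda\,\Phi_{\Pi^\vee}^\varepsilon(W^\theta)$.
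\end{proof}

\section{Proof of main results}\label{S:proof}

\begin{thm}\label{T:main}
Let $\Pi$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A)$, let $\varepsilon$ be admissible for $\Pi_\infty$, and let $\sigma\in\Aut(\C)$. Then
\begin{equation}\label{E:cocycle}
c_\sigma(\Pi,\varepsilon)=\sigma(\omega_\Pi(u_\sigma))^{n-1}\,c_\sigma(\Pi^\vee,\varepsilon).
\end{equation}
Equivalently, the period relation \eqref{E:main} holds.
\end{thm}

\begin{proof}
Since $\Pi$ and $\sPi$ have the same archimedean component, \eqref{E:transport} holds for both with the same sign $\lambda$, and $\sigma(\lambda)=\lambda$. Let $0\neq W\in\W(\Pi_f)$. By \eqref{E:period} and \eqref{E:transport},
\begin{align*}
\Theta\,\sigma_*\,\Phi_\Pi^\varepsilon(W)
&=c_\sigma(\Pi,\varepsilon)\,\Theta\,\Phi_{\sPi}^\varepsilon(t_\sigma W)
=\lambda\,c_\sigma(\Pi,\varepsilon)\,\Phi_{\sPi^\vee}^\varepsilon\bigl((t_\sigma W)^\theta\bigr),\\
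\sigma_*\,\Theta\,\Phi_\Pi^\varepsilon(W)
&=\lambda\,\sigma_*\,\Phi_{\Pi^\vee}^\varepsilon(W^\theta)
=\lambda\,c_\sigma(\Pi^\vee,\varepsilon)\,\Phi_{\sPi^\vee}^\varepsilon\bigl(t_\sigma(W^\theta)\bigr).
\end{align*}
The left-hand sides are equal by Lemma \ref{L:Galois}(1). Lemma \ref{L:Galois}(2) and the injectivity of $\Phi_{\sPi^\vee}^\varepsilon$ now give \eqref{E:cocycle}. By \eqref{E:Gauss} and the definition of $c_\sigma$, that identity reads
\[
\frac{\sigma(p(\Pi,\varepsilon))}{p(\sPi,\varepsilon)}
=\left(\frac{\sigma(G(\omega_\Pi))}{G(\omega_{\sPi})}\right)^{n-1}\frac{\sigma(p(\Pi^\vee,\varepsilon))}{p(\sPi^\vee,\varepsilon)},
\]
which is \eqref{E:main}.
\end{proof}

We end with the consequence for opposite signatures. The deduction is Chen's \cite[\S\,4.3]{Chen}.

\begin{corollary}\label{C:opposite}
Suppose moreover that $n=2r$ and $\Pi\cong\Pi^\vee\otimes\chi$ for an algebraic Hecke character $\chi$ with $\varepsilon(\chi_\infty)=-1$. Put $\nu=\chi^r\omega_\Pi^{-1}$. For every $\sigma\in\Aut(\C)$,
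\[
\sigma\left(\frac{p(\Pi,+)}{G(\nu)\,p(\Pi,-)}\right)=\frac{p(\sPi,+)}{G({}^\sigma\nu)\,p(\sPi,-)}.
\]
\end{corollary}

\begin{proof}
In view of \eqref{E:Gauss}, the twisting relation of Raghuram and Shahidi \cite[Theorem 4.1]{RS} states that
\[
c_\sigma(\Pi\otimes\xi,\varepsilon)=\sigma(\xi(u_\sigma))^{n(n-1)/2}\,c_\sigma(\Pi,\varepsilon\cdot\varepsilon(\xi_\infty))
\]
for every algebraic Hecke character $\xi$. Taking $\xi=\chi^{-1}$ and using \eqref{E:cocycle}, we get $c_\sigma(\Pi,+)=\sigma(\nu(u_\sigma))^{1-n}c_\sigma(\Pi,-)$. Comparing central characters shows that $\nu^2=1$, so $\nu^{1-n}=\nu$. The claim follows from \eqref{E:Gauss}.
\end{proof}

\begin{rmk}
Chen's application to ratios of successive critical $L$-values in the orthogonal case \cite[Theorem 1.5]{Chen} uses the duality relation only through Corollary \ref{C:opposite}, which he combines with the work of Harder and Raghuram \cite{HR}. That part of his argument is unchanged, and we do not repeat it.
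\end{rmk}

\begin{thebibliography}{CCDR26}

\bibitem[Art13]{Arthur}
J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[Bor81]{Borel}
A.~Borel, \emph{Stable real cohomology of arithmetic groups II}, in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem[BW00]{BW}
A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Math. Surveys Monogr. 67, Amer. Math. Soc., 2000.

\bibitem[CCDR26]{CCDR}
G.~Castellano, S.-Y.~Chen, N.~Darshan and A.~Raghuram, \emph{Betti--Whittaker periods under duality: variations and applications}, arXiv:2607.17617.

\bibitem[Che23]{Chen}
S.-Y.~Chen, \emph{Period relations between the Betti--Whittaker periods for $\GL_n$ under duality}, arXiv, February 2023.

\bibitem[Clo90]{Clozel}
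L.~Clozel, \emph{Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions I, Perspect. Math. 10, Academic Press, 1990, 77--159.

\bibitem[Del79]{Deligne}
P.~Deligne, \emph{Valeurs de fonctions $L$ et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. 33, part 2, Amer. Math. Soc., 1979, 313--346.

\bibitem[GK75]{GK}
I.~M.~Gelfand and D.~A.~Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in: Lie groups and their representations (Budapest, 1971), Halsted, 1975, 95--118.

\bibitem[HR20]{HR}
G.~Harder and A.~Raghuram, \emph{Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Stud. 203, Princeton Univ. Press, 2020.

\bibitem[JS81]{JS}
H.~Jacquet and J.~A.~Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. 103 (1981), 777--815.

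\bibitem[JLS26]{JLS}
Y.~Jin, D.~Liu and B.~Sun, \emph{Betti--Whittaker periods of the contragredient representations for $\GL(n)$}, arXiv:2606.23171.

\bibitem[Mah05]{Mahnkopf}
J.~Mahnkopf, \emph{Cohomology of arithmetic groups, parabolic subgroups and the special values of $L$-functions on $\GL_n$}, J. Inst. Math. Jussieu 4 (2005), 553--637.

\bibitem[RS08]{RS}
A.~Raghuram and F.~Shahidi, \emph{On certain period relations for cusp forms on $\GL_n$}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn077.

\bibitem[Ric24]{Ricoul}
T.~Ricoul, \emph{Real quadratic base changes for $\GL_3$ and integral periods relations}, arXiv:2411.16381.

\bibitem[Sha74]{Shalika}
J.~A.~Shalika, \emph{The multiplicity one theorem for $\GL_n$}, Ann. of Math. (2) 100 (1974), 171--193.

\end{thebibliography}

\end{document}
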